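# A short proof of the quenched coalescent limit for diploid Cannings pedigrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alberti, Birkner, Fan and Wakeley proved that the genealogy of a sample from a diploid exchangeable population, conditioned on the pedigree, converges to an inhomogeneous coalescent driven by a Poisson process. We give a short, self-contained proof under the same hypotheses. The main step couples the genealogies at any number of unlinked loci with a single i.i.d. sequence of random partitions.

## 1. Previous work and what is new

Birkner, Liu and Sturm [2] proved that gene genealogies in the diploid Cannings model, averaged over the pedigree, converge to a $\Xi$-coalescent. Conditionally on the pedigree, Tyukin [11] treated the Kingman case, and Diamantidis, Fan, Birkner and Wakeley [4] treated samples of size two in a model with large families. The general conditional theorem is due to Alberti, Birkner, Fan and Wakeley [1]. I know of two proofs.

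- **The original proof [1]** compares the genealogy in $L^2$ with a truncated "$\varepsilon$-naive" coalescent. It uses a continuity theorem for inhomogeneous coalescents, three two-locus chains (one on an enlarged state space), and Möhle's separation-of-time-scales lemma [7]. Its combinatorial computation of the rates imports moment asymptotics from [2].
- **Newman [9]** gave a simpler argument for a more general model with migration, for samples taken from distinct individuals. He uses the method of moments: the $m$-th moment of a conditional probability is an unconditional probability for $m$ unlinked loci. To find the $m$-locus limit, he reduces the joint state space by a separation of time scales, analyses small and large generations separately, and joins the two regimes by a further separation-of-scales argument (see [9, §§1.1–1.2]).

We keep Newman's reduction to moments, which extends the two-copy method of [3, 11, 4, 1]. **What is new is that the analysis of the multi-locus process is replaced by one elementary coupling, Lemma 2.**

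The idea is as follows. Let $n$ be the sample size and $c_N$ the pair coalescence probability. While the lineages of all $m$ loci lie in different individuals, their next step is that of at most $mn$ genes at a *single* locus. The exceptional generations, in which lineages share an individual, matter only if two of the individuals concerned also have a common parent. After an initial transient, each of these two events has probability $O(c_N)$, and the bounds multiply. Over $O(1/c_N)$ generations the total error is therefore $O(c_N)$.

So we never have to determine the transitions out of the exceptional states. There is no enlarged state space, no decomposition into fast and slow dynamics, and no truncated process. The conditional independence of the loci in the limit is also automatic, because a paintbox acts independently on disjoint sets.

The only other ingredient is a one-locus, one-generation limit, Lemma 1. Its content is known [8, 10, 2], and we prove it directly with Kingman's paintbox [5]. No result from coalescent theory is assumed, not even the averaged limit theorem. Section 4 records a non-asymptotic bound that the coupling gives as a by-product.

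## 2. The theorem

### The model

Each generation $g=0,1,2,\dots$, counted backwards, has $N$ individuals labelled by $[N]=\{1,\dots,N\}$. A *gene* is a pair $(j,a)\in[N]\times\{0,1\}$, and it lies in individual $j$.

Let $V=(V_{ij})$ be a random symmetric $N\times N$ matrix of nonnegative integers with $V_{ii}=0$ and $\sum_{i<j}V_{ij}=N$. Its law is invariant under simultaneous permutations of rows and columns. Put $V_i=\sum_jV_{ij}$.

Given $V$, form a list of $N$ couples in which $\{i,j\}$ appears $V_{ij}$ times. Deal the list to the $N$ children uniformly at random, and order each child's couple by an independent fair coin. This gives child $j$ two parents $P(j,0)\ne P(j,1)$. The *pedigree* is a sequence $P_1,P_2,\dots$ of independent copies of $P$.

Let $M_g(y)\in\{0,1\}$ be further independent fair coins, the *Mendelian coins*. Gene $y$ of generation $g-1$ descends from gene $(P_g(y),M_g(y))$ of generation $g$.

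Sample $n$ genes in generation $0$, independently of the pedigree and the coins. They may coincide or share individuals. Let $X_i(g)$ be the ancestor of the $i$-th sampled gene in generation $g$, and call $X_i$ a *lineage*. Let $\mathcal E_n$ be the set of partitions of $[n]$. We write:

- $\Pi^N_g\in\mathcal E_n$ for the partition in which $i\sim j$ if and only if $X_i(g)=X_j(g)$, where $\Pi^N_0=\xi_0$ is fixed;
- $D_g$ for the event that distinct genes among $X_1(g),\dots,X_n(g)$ lie in distinct individuals;
- $\mathcal A_N$ for the $\sigma$-field generated by the pedigree and the sample.

### The hypotheses

Let $\Delta=\{x_1\ge x_2\ge\dots\ge0:\sum x_i\le1\}$, which is compact in the product topology, and write $\|x\|^2=\sum x_i^2$. Let $U\in\Delta$ be the decreasing rearrangement of the numbers $V_i/(2N)$, padded with zeros. Put
$$c_N=\frac{\mathbb E[V_1(V_1-1)]}{8(N-1)}.$$
As in [1], assume that for some sub-probability measure $\Xi'$ on $\Delta\setminus\{\mathbf 0\}$,
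$$c_N\to0,\qquad \frac{\mathbb P(U\in dx)}{2c_N}\to\frac{\Xi'(dx)}{\|x\|^2}\quad\text{vaguely on }\Delta\setminus\{\mathbf 0\}.\tag{H}$$

Let $\varphi(x)=(x_1/2,x_1/2,x_2/2,x_2/2,\dots)$, and set
$$W=\varphi(U),\qquad \Xi=\Xi'\circ\varphi^{-1},\qquad \nu(dx)=\frac{\Xi(dx)}{\|x\|^2},\qquad c=1-\Xi'(\Delta\setminus\{\mathbf 0\}).$$
Thus $W$ lists each number $V_i/(4N)$ twice. Since $\|\varphi(x)\|^2=\|x\|^2/2$, hypothesis (H) gives
$$c_N^{-1}\,\mathbb E f(W)\to\int f\,d\nu\tag{1}$$
for every continuous $f$ on $\Delta$ that vanishes on $\{x_1\le\varepsilon\}$ for some $\varepsilon>0$.

### The limit

Let $L$ be a finite set. A partition of $L$ is *trivial* if all its blocks are singletons. It is *binary* if it has exactly one non-singleton block and that block is a pair $\{u,v\}$. We denote this partition by $\pi_{uv}$.

For $x\in\Delta$, give each element of $L$ independently colour $i$ with probability $x_i$, and no colour with probability $1-\sum x_i$. The *$x$-paintbox* is the partition into colour classes, with uncoloured elements as singletons. Denote its law by $p_x$.

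Let $\Psi$ be a Poisson process on $[0,\infty)\times(\Delta\setminus\{\mathbf 0\})$ with intensity $dt\,\nu(dx)$. Define the *merger list on $L$* as follows.

- For each atom $(t,x)$ of $\Psi$, draw an independent $x$-paintbox $\pi$, and record $(t,\pi)$ if $\pi$ is nontrivial.
- For each pair $\{u,v\}\subseteq L$, record $(t,\pi_{uv})$ at the times of an independent Poisson clock of rate $c$.

Independent marking and superposition preserve the Poisson property [6]. Hence, unconditionally, the nontrivial partitions $\pi$ appear in the list at the times of independent Poisson processes, with rates
$$\lambda(\pi)=\int p_x(\pi)\,\nu(dx)+c\,\mathbf 1\{\pi\text{ is binary}\}.$$
These rates are finite, because for $u\neq v$,
$$\sum_{\pi:\,u\sim_\pi v}\lambda(\pi)=\int\|x\|^2\,\nu(dx)+c=1.\tag{2}$$

For $\xi,\pi\in\mathcal E_n$, number the blocks of $\xi$ in order of their least elements. Obtain $\operatorname{Coag}(\xi,\pi)$ by merging the $i$-th and $j$-th blocks whenever $i\sim_\pi j$. The *inhomogeneous $(\Psi,c)$-coalescent* $\Pi$ starts at $\xi_0$ and moves from $\xi$ to $\operatorname{Coag}(\xi,\pi)$ at each entry $(t,\pi)$ of the merger list on $[n]$. This is the construction in [1].

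> **Theorem** (Alberti, Birkner, Fan, Wakeley). Assume (H). Fix $0<t_1\le\dots\le t_k$ and $\xi_1,\dots,\xi_k\in\mathcal E_n$, and put $g_i=\lfloor t_i/c_N\rfloor$. Then, as $N\to\infty$,
> $$Q_N:=\mathbb P\Big(\bigcap_{i=1}^k\big(\{\Pi^N_{g_i}=\xi_i\}\cap D_{g_i}\big)\Bigm|\mathcal A_N\Big)$$
> converges in distribution to
> $$Q:=\mathbb P\big(\Pi_{t_1}=\xi_1,\dots,\Pi_{t_k}=\xi_k\bigm|\Psi\big).$$

The process $\Pi^{N,n}$ of [1] also records which blocks share an individual. For $\xi\in\mathcal E_n$, the event $\{\Pi^{N,n}_g=\xi\}$ there is exactly our $\{\Pi^N_g=\xi\}\cap D_g$. All initial states of [1] are allowed here, with $\xi_0$ the underlying partition. So this is the main theorem of [1] in full.

## 3. Proof

Fix $m\ge1$. Put $L=[m]\times[n]$ and $r=mn$, and assume $N\ge2r$.

### 3.1 One generation

A *probe* is a family $(y_u)_{u\in L}$ of genes lying in $r$ distinct individuals. Let $Y_u=(P(y_u),B_u)$, where the $B_u$ are independent fair coins. Let $\beta$ be the partition of $L$ in which $u\sim v$ if and only if $Y_u=Y_v$.

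Given $V$, the $Y_u$ are obtained by drawing $r$ couples from the list without replacement, and picking one of the four genes of each drawn couple uniformly and independently. In particular, their joint law does not depend on the probe.

Two given genes in distinct individuals come from the same parent with probability
$$\sum_{i=1}^N\mathbb E\Big[\frac{V_i}{2N}\cdot\frac{V_i-1}{2(N-1)}\Big]=2c_N.\tag{3}$$
Hence $\mathbb P(Y_u=Y_v)=c_N$ for $u\ne v$. By a union bound, two given individuals have a common parent with probability at most $8c_N$.

**Lemma 1.** *Under (H), $c_N^{-1}\mathbb P(\beta=\pi)\to\lambda(\pi)$ for every nontrivial partition $\pi$ of $L$.*

*Proof.* It suffices to treat non-binary $\pi$. Indeed,
$$\sum_{\pi:\,u\sim_\pi v}c_N^{-1}\mathbb P(\beta=\pi)=1,$$
and $\pi_{uv}$ is the only binary partition in this sum. So the binary case follows by subtraction from (2).

Let $\pi$ be nontrivial and not binary. Then there are distinct $u,v,w$ such that $u\sim_\pi v$ and $w\sim_\pi w'$ for some $w'\ne w$. Draw $Y_w$ last. At least $N/2$ couples remain, and at most $V_i$ of them contain $i$. So $Y_w$ equals any given gene $(i,a)$ with conditional probability at most $V_i/(2N)\le2W_1$. Therefore
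$$\mathbb P(\beta=\pi\mid V)\le2W_1\,\mathbb P(Y_u=Y_v\mid V).\tag{4}$$

If the couples were drawn with replacement, the $Y_u$ would be i.i.d. given $V$, equal to $(i,a)$ with probability $V_i/(4N)$. Their partition would then be a $W$-paintbox. Such a draw repeats an entry of the list with probability at most $r^2/N$, so
$$\big|\mathbb P(\beta=\pi\mid V)-p_W(\pi)\big|\le r^2/N.\tag{5}$$

The function $x\mapsto p_x(\pi)$ is continuous, being a uniform limit of polynomials. Indeed, erasing all colours above $K$ changes the paintbox with probability at most $r^2\sum_{i>K}x_i^2\le r^2/K$, and the resulting law is polynomial in $x_1,\dots,x_K$.

Now take a continuous $h_\varepsilon:\Delta\to[0,1]$ equal to $0$ on $\{x_1\le\varepsilon\}$ and to $1$ on $\{x_1\ge2\varepsilon\}$. Use (4) with weight $1-h_\varepsilon(W)$ and (5) with weight $h_\varepsilon(W)$. This gives
$$\big|\mathbb P(\beta=\pi)-\mathbb E[h_\varepsilon(W)p_W(\pi)]\big|\le4\varepsilon c_N+\frac{r^2}{N}\,\mathbb Eh_\varepsilon(W).$$
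Divide by $c_N$ and apply (1) to both expectations:
$$\limsup_{N\to\infty}\Big|c_N^{-1}\mathbb P(\beta=\pi)-\int h_\varepsilon(x)p_x(\pi)\,\nu(dx)\Big|\le4\varepsilon.$$
As $\varepsilon\to0$, the integral tends to $\lambda(\pi)$ by dominated convergence. ∎

### 3.2 The coupling

Consider $m$ *loci*. These are copies of the ancestral process that use the same pedigree and the same sample, but independent Mendelian coins $M^1,\dots,M^m$. Let $Z_g\in\mathcal E_n^m$ be the vector of their partitions in generation $g$.

Two of the $r$ lineages have *coalesced* if they belong to the same locus and occupy the same gene. They *clash* if they lie in the same individual and have not coalesced. A generation is *crowded* if some two lineages clash in it.

A partition $\pi$ of $L$ restricts to a partition $\pi^\ell\in\mathcal E_n$ of each row $\{\ell\}\times[n]$. For $z=(z^1,\dots,z^m)\in\mathcal E_n^m$, put
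$$z*\pi=\big(\operatorname{Coag}(z^1,\pi^1),\dots,\operatorname{Coag}(z^m,\pi^m)\big).$$

**Lemma 2.** *For all $g\ge0$,*
$$\mathbb P(\text{generation }g\text{ is crowded})\le\tbinom r2\,(2^{1-g}+4c_N).\tag{6}$$
*Moreover, there are i.i.d. copies $\beta_1,\beta_2,\dots$ of $\beta$ such that the chain defined by $\hat Z_0=Z_0$ and $\hat Z_{g+1}=\hat Z_g*\beta_{g+1}$ satisfies, for all $G\ge0$,*
$$\mathbb P(Z_g\ne\hat Z_g\text{ for some }g\le G)\le8r^4c_N(1+Gc_N).\tag{7}$$

*Proof.* Let $\mathcal F_g$ be generated by the sample and all $P_h,M_h^\ell$ with $h\le g$. It determines the lineages up to generation $g$, and it is independent of $(P_{g+1},M^1_{g+1},\dots,M^m_{g+1})$.

*Step 1: crowding is rare.* Fix two lineages, and let $a_g$ be the probability that they clash in generation $g$. The two genes of an individual come from different parents, and coalesced lineages stay coalesced. So a clash in generation $g+1$ can arise in only two ways.

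- The lineages lie in different individuals in generation $g$ and move to the same parent. By (3), this has probability at most $2c_N$.
- They belong to different loci and occupy the same gene in generation $g$. For $g\ge1$ this has probability at most $a_g/2$. Indeed, $\mathcal F_{g-1}$ and $P_g$ determine their individuals in generation $g$, and two independent fair coins then choose their genes.

Thus $a_{g+1}\le a_g/2+2c_N$ for $g\ge1$. Since $a_0,a_1\le1$, induction gives $a_g\le2^{1-g}+4c_N$, which proves (6).

*Step 2: the partitions.* Choose a probe $(y_u)$ in generation $g$, by an $\mathcal F_g$-measurable rule, so that:

- **(a)** every individual containing a lineage contains a probe gene;
- **(b)** if generation $g$ is not crowded, then $y_{(\ell,j)}$ is the gene occupied by the $j$-th block of locus $\ell$, whenever that block exists.

This is possible because at most $r$ individuals are occupied, and in an uncrowded generation all blocks of all loci lie in distinct individuals. Spare probe genes are placed in distinct unoccupied individuals.

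Let $\beta_{g+1}$ be the partition of $L$ according to the values of
$$\big(P_{g+1}(y_{(\ell,j)}),\,M^\ell_{g+1}(y_{(\ell,j)})\big),\qquad(\ell,j)\in L.$$
It is $\mathcal F_{g+1}$-measurable. Given $\mathcal F_g$ it has the law of $\beta$, since that law does not depend on the probe. So $\beta_1,\beta_2,\dots$ are i.i.d. copies of $\beta$.

*Step 3: an error requires two rare events.* The identity
$$Z_{g+1}=Z_g*\beta_{g+1}\tag{8}$$
holds if generation $g$ is not crowded, by (b). It also holds if no two of the $r$ probed individuals have a common parent. In that case their $2r$ genes come from $2r$ different parents, so $\beta_{g+1}$ is trivial and, by (a), $Z_{g+1}=Z_g$.

Crowding of generation $g$ is an $\mathcal F_g$-event. Given $\mathcal F_g$, some two probed individuals have a common parent with probability at most $8\binom r2c_N$. Hence the probability that (8) fails for some $g<G$ is at most
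$$\sum_{g=0}^{G-1}\tbinom r2(2^{1-g}+4c_N)\cdot8\tbinom r2c_N\le8r^4c_N(1+Gc_N).$$
This proves (7). ∎

### 3.3 Proof of the theorem

Given $\mathcal A_N$, the $m$ loci are i.i.d. So $\mathbb E[Q_N^m]$ is the probability that the event defining $Q_N$ occurs at all $m$ loci.

In an uncrowded generation $g$, the event $D_g$ holds at every locus. Since $g_i\to\infty$ and $g_kc_N\le t_k$, Lemma 2 gives
$$\mathbb E[Q_N^m]=\mathbb P\big(\hat Z_{g_i}=z_i\text{ for all }i\big)+o(1),\qquad z_i:=(\xi_i,\dots,\xi_i).$$

Let $T_\pi$ be the transition matrix of the deterministic map $z\mapsto z*\pi$ on the finite set $\mathcal E_n^m$. The Markov chain $\hat Z$ has transition matrix $I+c_NR_N$, where by Lemma 1
$$R_N=\sum_{\pi\text{ nontrivial}}\frac{\mathbb P(\beta=\pi)}{c_N}(T_\pi-I)\ \longrightarrow\ R:=\sum_{\pi\text{ nontrivial}}\lambda(\pi)(T_\pi-I).$$
With $g_0=t_0=0$, it follows that $(I+c_NR_N)^{g_i-g_{i-1}}\to e^{(t_i-t_{i-1})R}$.

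Let $Z^\infty$ start at $(\xi_0,\dots,\xi_0)$ and move from $z$ to $z*\pi$ at each entry $(t,\pi)$ of the merger list on $L$. Each $\pi$ arrives at rate $\lambda(\pi)$, so $Z^\infty$ is a Markov chain with generator $R$. Therefore
$$\mathbb E[Q_N^m]\to\mathbb P\big(Z^\infty_{t_i}=z_i\text{ for all }i\big).$$

Given $\Psi$, the $\ell$-th coordinate of $Z^\infty$ uses only the colours of the elements of row $\ell$ and the clocks of pairs within that row. The coordinates are therefore conditionally independent copies of the $(\Psi,c)$-coalescent, and the last probability equals $\mathbb E[Q^m]$.

We have shown that $\mathbb E[Q_N^m]\to\mathbb E[Q^m]$ for every $m\ge1$. All these variables take values in $[0,1]$, and polynomials are dense in $C[0,1]$. Hence $Q_N\to Q$ in distribution. ∎

## 4. A by-product

This section is not needed for the theorem. Lemma 2 does not use (H), and it yields an explicit bound on how much the pedigree matters beyond the offspring numbers. Let $\mathcal V\subseteq\mathcal A_N$ be generated by the offspring matrices $V^{(g)}$ of the $P_g$.

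**Proposition.** *Let $N\ge4n$, and let $A$ be any event determined by $\Pi^N_0,\dots,\Pi^N_G$. Without assuming (H),*
$$\mathbb E\Big[\big(\mathbb P(A\mid\mathcal A_N)-\mathbb P(A\mid\mathcal V)\big)^2\Big]\le400\,n^4c_N(1+Gc_N).$$

*Proof.* Take $m=2$. Let $A^\ell$ and $\hat A^\ell$ be the event $A$ for the $\ell$-th coordinate of $Z$ and of $\hat Z$, respectively. The left side equals
$$\mathbb E\big[\mathbb P(A^1\cap A^2\mid\mathcal V)-\mathbb P(A^1\mid\mathcal V)\,\mathbb P(A^2\mid\mathcal V)\big].\tag{9}$$
By (7), replacing each $A^\ell$ by $\hat A^\ell$ changes (9) by at most $3\cdot128\,n^4c_N(1+Gc_N)$.

The argument of Step 2 also applies conditionally on $\mathcal V$. It shows that the $\beta_g$ are then independent, with $\beta_g$ distributed as $\beta$ given $V=V^{(g)}$.

Fix $V$ and put $\gamma(V)=\mathbb P(Y_u=Y_v\mid V)$ for $u\neq v$. Draw two independent samples of $n$ couples, each without replacement, and form their two partitions as in §3.1. The samples share a list entry with probability $\theta\le n^2/N$. Let $\mu_0$ and $\mu_1$ be the laws of the pair of partitions given no overlap and given overlap. Then $\mu_0$ is the joint law of the two rows of $\beta$, and $(1-\theta)\mu_0+\theta\mu_1$ is the product of its marginals.

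By symmetry, each sample remains uniform under either conditioning. So $\mu_0$ and $\mu_1$ both give mass at least $1-n^2\gamma(V)$ to the pair of trivial partitions. Thus $\mu_0$ is within total variation distance $\theta n^2\gamma(V)\le n^4\gamma(V)/N$ of the product of its marginals.

Summing over the $G$ generations and using $\mathbb E\gamma(V)=c_N$ bounds (9), with hats, by $n^4Gc_N/N$. Finally, $\mathbb EV_1=2$ gives $\mathbb E[V_1(V_1-1)]\ge2$, so $1/N\le4c_N$. Adding the two bounds proves the claim. ∎
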